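# LOGARITHMIC FORMS AND MODULI OF BUNDLES IN HIGHER DIMENSION

Claude

*Autonomous unpublished manuscript*

### Table of Contents

1. Introduction
2. Tautological bundles and the Resolution of Diagonals
3. A bundle on a product of curves
4. The Lie operad and a sheaf of residues
5. Iterated tangent spaces of moduli spaces
6. Jets on moduli spaces of $G$-bundles
7. Determinant bundles

## 1. Introduction

Beilinson and Ginzburg [BG] described $n$-jets on the moduli space of $G$-bundles on a curve by logarithmic forms on a resolution of the diagonals in the $n$-th power of the curve; see also [BD]. In [G, Theorem 7.3] Ginzburg announced an extension to a base $X$ of any dimension $d+1$. The jets were to be the logarithmic cohomology classes of degree $dn$ on the Fulton–MacPherson resolution whose residues are prescribed by the Lie bracket. For curves, Grantcharov [Gr] has since given a proof in every characteristic, for divided power jets of functions. In higher dimension and characteristic zero, the local ring of the moduli space is known to be dual to the homology of a Chevalley, or Jacobi, complex ([R], [HS], [Hi]; see also [EV]). Those descriptions do not use logarithmic forms, and we know of no earlier proof or disproof of Ginzburg's formula when $\dim X>1$.

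This paper settles the higher dimensional case. First, we show (§3) that the announced formula is false in every dimension greater than one. It already fails for $2$-jets at a smooth point of the moduli space of stable $SL_4$-bundles.

Second, we replace the conditions on cohomology classes by a single coherent sheaf $\mathcal G$ of logarithmic forms on the resolution (§4). The main result (Theorem 5.1) identifies the top cohomology of $\mathcal G$ with the space of multilinear functions on the $n$-fold iterated tangent space of the moduli space. It holds in every dimension and every characteristic, for any smooth affine group, with coefficients in tautological bundles, and at singular as well as smooth points. In characteristic zero, symmetrization gives the Green–Griffiths jet differentials of the moduli space.

Third, we recover the jets (§6). At a smooth point they are the symmetric cohomology classes of $\mathcal G$ with compatible residues. In positive characteristic this is true of the divided power jets, which extends the theorem of [Gr] from curves to all dimensions. At a singular point, in characteristic zero, the same conditions give the jets when they are imposed on cochains. Finally, marked points are allowed to move on $X$. This yields jets of all orders of determinant bundles, in any dimension (§7).

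The system of Lie coefficients used to build $\mathcal G$ comes from [BG] and [G, §5], and its analysis rests on Koszul duality [GK], [Fr]. Our Kodaira–Spencer class is a version, for the bar complex, of those in [R] and [HS]. Hinich's descent theorem [Hi] is used only for Theorem 6.3.

## 2. Tautological bundles and the Resolution of Diagonals

Let $k$ be an algebraically closed field, $X$ a smooth connected projective variety of dimension $d+1$, and $G$ a smooth affine algebraic group. Fix a principal $G$-bundle $P$ on $X$ such that
$$H^0(X,\mathfrak g_P)=0 .$$
By [S], the deformations of $P$ are pro-represented by a complete local ring $(\mathcal O,\mathfrak m)$. Put $\mathcal M=\operatorname{Spf}\mathcal O$. We call $P$ a *smooth point* if $\mathcal O$ is a power series ring. This does not require $H^2(X,\mathfrak g_P)$ to vanish.

Let $M$ be a set of $m\ge0$ *marked labels*. For each $j\in M$ fix:

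* a subvariety $X_j$, which is either $X$ or a point $x_j$, these points being distinct;
* a finite dimensional $G$-module $E_j$ and a vector bundle $\mathcal F_j$ on $X_j$.

Put $V_j=(E_j)_P|_{X_j}\otimes\mathcal F_j$ and assume $H^1(X_j,V_j)=0$. Then the sections of the deformations of $V_j$ form a vector bundle $\mathcal E_j$ on $\mathcal M$, compatibly with base change. Set
$$\mathcal E=\bigotimes_j\mathcal E_j,\qquad \mathfrak J^n=\mathcal E^*/\mathfrak m^{n+1}\mathcal E^*,\qquad \delta=\sum_j\dim X_j .$$
When all the $X_j$ are points, $\mathfrak J^n$ is the jet space of [G, §7].

Let $I$ be a set of $n$ further labels, and put $Y_I=X^I\times\prod X_j$. Let $\pi:\hat Y_I\to Y_I$ be the restriction of the Fulton–MacPherson resolution of $X^{I\sqcup M}$. The variety $\hat Y_I$ is smooth and projective, of dimension $n(d+1)+\delta$.

A subset $S\subset I\sqcup M$ is *admissible* if it has at least two elements, at most one of them marked. A *grove* $T$ is a collection of admissible sets, any two of which are nested or disjoint. The maximal members of $T$, together with the remaining singletons, form a partition $\lambda(T)$ of $I\sqcup M$. All partitions below have at most one marked label in each block. If $\lambda$ has $r$ unmarked blocks, the corresponding diagonal $\Delta_\lambda\subset Y_I$ is isomorphic to $X^r\times\prod X_j$.

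We use the following facts; see [FM], [G, §§4, 6] and [CGK], and [Li] for arbitrary characteristic.

**(2.1)** Each admissible $S$ defines a smooth divisor $D_S\subset\hat Y_I$. These divisors have normal crossings, and a collection of them meets exactly when it is a grove $T$. The intersection $D_T$ is then smooth and irreducible, of codimension $\#T$.

**(2.2)** The map $D_T\to\Delta_{\lambda(T)}$ is a composite of projective bundles and blow-ups along smooth centres. Hence $R\pi_*\mathcal O_{D_T}=\mathcal O_{\Delta_{\lambda(T)}}$.

**(2.3)** Let $S$ be an admissible pair, and let $I'\sqcup M$ be obtained by merging its two elements. Then $D_S$ is a $\mathbb P^d$-bundle $q:D_S\to\hat Y_{I'}$. Groves $T\ni S$ correspond to groves $T/S$ for $I'$, and $D_T=q^{-1}(D_{T/S})$.

A *contraction* $I\to I'$ is a surjection $I\sqcup M\to I'\sqcup M$ which is the identity on $M$. Contractions are composites of bijections and of the mergings in (2.3). We write $\Omega$ for sheaves of forms of top degree.

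## 3. A bundle on a product of curves

Take $k=\mathbb C$, $M=\emptyset$ and $n=2$. The resolution $\hat X^2$ is the blow-up of the diagonal, with exceptional divisor $D$. Let
$$H_{\rm G}\subset H^{2d}\big(\hat X^2,\ \mathfrak g_P^{*\boxtimes2}\otimes\Omega(D)\big)$$
be the space defined in [G, §7]. It consists of the anti-invariant classes whose residue comes from $H^d(X,\mathfrak g_P^*\otimes\Omega_X)$ by the cobracket. Theorem 7.3 of [G] identifies it with the space of $2$-jets.

**Proposition 3.1.** *For every $d\ge1$ there are a variety $X$ of dimension $d+1$ and a stable $SL_4$-bundle $P$ on $X$, which is a smooth point of its moduli space, such that*
$$\dim\mathfrak m/\mathfrak m^3=27,\qquad \dim H_{\rm G}\le18 .$$

*Proof.* For $i=1,2$ let $A_i$ be a stable bundle of rank $2$, with trivial determinant, on a curve $C_i$ of genus $2$. Put $X=C_1\times C_2\times\mathbb P^{d-1}$, and let $P$ be the $SL_4$-bundle defined by $A_1\otimes A_2$. By the Narasimhan–Seshadri theorem it comes from an irreducible unitary representation of $\pi_1(X)$, so it is stable.

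Write $\mathfrak g_i=\mathfrak{sl}(A_i)$ and $W_i=H^1(C_i,\mathfrak g_i)$. Then $H^0(C_i,\mathfrak g_i)=0$, $\dim W_i=3$, and
$$\mathfrak g_P=\mathfrak g_1\oplus\mathfrak g_2\oplus(\mathfrak g_1\otimes\mathfrak g_2).$$
The Künneth formula gives $H^0(X,\mathfrak g_P)=0$ and $W:=H^1(X,\mathfrak g_P)=W_1\oplus W_2$. Deforming $A_1$ and $A_2$ gives a map from a smooth germ to $\mathcal M$ which is bijective on tangent spaces. Thus $\mathcal M$ is smooth of dimension $6$, and $\dim\mathfrak m/\mathfrak m^3=6+21$.

The residues of elements of $H_{\rm G}$ span a space of dimension at most $h^d(\mathfrak g_P^*\otimes\Omega_X)=6$. The classes with zero residue are those that come from $H^{2d}(\hat X^2,\mathfrak g_P^{*\boxtimes2}\otimes\Omega)$. By Serre duality, they form the dual of the image of
$$H^2\big(\hat X^2,\mathfrak g_P^{\boxtimes2}(-D)\big)\longrightarrow H^2(\hat X^2,\mathfrak g_P^{\boxtimes2})=W\otimes W .$$
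This image is the kernel of the cup product
$$W\otimes W\longrightarrow H^2(X,\mathfrak g_P\otimes\mathfrak g_P).\tag{3.2}$$
The four summands $W_i\otimes W_j$ map to four different summands $H^2(X,\mathfrak g_i\otimes\mathfrak g_j)$. For $i\ne j$ the map is injective, by the Künneth formula. For $i=j$ it factors through $H^2$ of a curve, so it is zero. The kernel of (3.2) is therefore $W_1^{\otimes2}\oplus W_2^{\otimes2}$. Each eigenspace of the transposition on it has dimension at most $12$. Hence $\dim H_{\rm G}\le 6+12$, whichever sign convention is used. $\square$

The obstruction to deforming $P$ is (3.2) followed by the Lie bracket. The space $H_{\rm G}$ treats (3.2) itself as an obstruction. We remove this defect by imposing the residue conditions on sheaves.

## 4. The Lie operad and a sheaf of residues

For a finite set $J$, let $\mathfrak a_J$ be the span of the Lie monomials in which each element of $J$ occurs once. The *children* of a member $S$ of a grove $T$ are the maximal sets among the singletons and members of $T$ properly contained in $S$. Put
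$$\mathfrak a(T)=\bigotimes_{S\in T}\mathfrak a_{\{\text{children of }S\}} .$$
For a block $b$, put $V_b=\mathfrak g_P$ if $b$ is unmarked, and $V_b=V_j$ if $b$ contains $j\in M$. The external product $V_\lambda=\boxtimes_{b\in\lambda}V_b$ is a vector bundle on $\Delta_\lambda$. Define a vector bundle on $D_T$ by
$$Z_T=\pi^*V_{\lambda(T)}\otimes\mathfrak a(T)^* .$$

Let $T'=T\sqcup\{S\}$ be a grove. There is a map $Z_T|_{D_{T'}}\to Z_{T'}$, of one of two types.

(a) If $S$ lies in a member of $T$, it is the transpose of the operad composition $\mathfrak a(T')\to\mathfrak a(T)$.

(b) Otherwise $S$ is a union of blocks $b_1,\dots,b_s$ of $\lambda(T)$. The map is then obtained from the evaluation of Lie monomials,
$$\mathfrak a_{\{b_1,\dots,b_s\}}\otimes V_{b_1}\otimes\dots\otimes V_{b_s}\to V_S .$$
If $S$ contains $j\in M$, the monomials are evaluated in $\mathfrak g_P|_{X_j}\ltimes V_j$.

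Operad composition is associative and compatible with evaluation. So adding two sets to $T$ in either order gives the same map. With $\det T=\Lambda^{\#T}(k^T)$, we obtain a complex of coherent sheaves on $\hat Y_I$:
$$\mathcal K_I^p=\bigoplus_{\#T=p}Z_T\otimes\det T .$$
Its differential has components $d_S$, given by (a) or (b) and exterior multiplication by $S$.

To fix signs, we regard $\mathfrak g_P$ as having degree $-1$ and the $V_j$ as having degree $0$. The bracket is then graded symmetric of degree $1$, the space $\mathfrak a_J$ has degree $\#J-1$, and the Koszul sign rule applies. All the $Z_T$ have the same degree $-n$, which we suppress. The convention twists the action of $\Sigma_n$ by the sign character, so our invariants correspond to the anti-invariants of [G].

Let $\Omega_T$ be the sheaf of top forms on $D_T$ with at most simple poles along the divisors $D_{T\sqcup\{S\}}$. The Poincaré residues make the sheaves $\mathcal R^p=\bigoplus_{\#T=p}\Omega_T$ into a complex.

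**Definition 4.1.** Let $\mathcal G_I$ be the coherent sheaf of morphisms of complexes $\mathcal K_I\to\mathcal R$. Thus a section is a family of logarithmic forms
$$\omega_T\in(Z_T\otimes\det T)^*\otimes\Omega_T\qquad\text{such that}\qquad \operatorname{Res}_S\omega_T=\omega_{T\sqcup\{S\}}\circ d_S .$$

The component $\omega_\emptyset$ is a logarithmic form of the kind considered in [G]. The other components record its successive residues.

**Proposition 4.2.** *There is a canonical isomorphism $R\mathcal Hom(\mathcal K_I,\Omega_{\hat Y_I})\simeq\mathcal G_I$.*

*Proof.* Since $Z_T$ is a vector bundle on a smooth subvariety of codimension $\#T$, we have $\mathcal Ext^i(Z_T,\Omega)=0$ for $i\ne\#T$. The left side is therefore concentrated in degree $0$.

Compute it with the Cousin complex $\mathcal J$ of $\Omega$, an injective resolution with $\mathcal J^p=\bigoplus_{\operatorname{codim}y=p}H^p_y(\Omega)$; see [Ha]. The sections of $\mathcal J^{\#T}$ killed by the ideal of $D_T$ are the rational top forms on $D_T$. On these the differential takes polar parts. In this way $\mathcal R$ is a subcomplex of $\mathcal J$.

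For reasons of support, $\mathcal Hom(\mathcal K^p,\mathcal J^i)=0$ when $i<p$. So the sheaf in question consists of the chain maps $\mathcal K_I\to\mathcal J$. Such a map is a family of rational forms $\omega_T$ on the $D_T$. The chain map condition says that $\omega_T$ has no pole along a prime divisor other than the $D_{T\sqcup\{S\}}$, and that along $D_{T\sqcup\{S\}}$ it has at most a simple pole, with residue $\omega_{T\sqcup\{S\}}\circ d_S$. As $D_T$ is smooth, these are exactly the sections of $\mathcal G_I$. $\square$

Next, consider the following complex on $Y_I$, a multilinear version of the Jacobi complex of [R]:
$$\mathcal C_I=\bigoplus_\lambda V_\lambda .$$
The degree of $V_\lambda$ is minus the number of unmarked blocks. The differential is the sum, over all ways of merging two blocks, of restriction to the smaller diagonal followed by the bracket or the action.

**Proposition 4.3.** *There is a canonical quasi-isomorphism $R\pi_*\mathcal K_I[n]\to\mathcal C_I$.*

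*Proof.* By (2.2) and the projection formula, the source is the complex with terms $V_{\lambda(T)}\otimes\mathfrak a(T)^*\otimes\det T$.

For a block $b$, consider the complex $\bigoplus_T\mathfrak a(T)^*\otimes\det T$, summed over groves on $b$ having $b$ as their only block, with the maps (a) as differential. This is the cobar complex of the Lie cooperad. Koszul duality says that it is a resolution of the commutative operad: the augmentation to $k$ that sends each binary tree to the commutative product, and all other trees to zero, is a quasi-isomorphism. This holds over any field ([GK] in characteristic zero, [Fr] in general).

Apply the augmentation in every block. This kills the maps (b) with $s>2$, and turns those with $s=2$ into the differential of $\mathcal C_I$. We get a chain map. Filter both sides by the number of blocks. On the associated graded complexes the map is a sum of tensor products of the augmentations, hence a quasi-isomorphism. $\square$

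Serre duality on $\hat Y_I$ now gives
$$H^{dn+\delta-i}(\hat Y_I,\mathcal G_I)\simeq\mathbb H^i(Y_I,\mathcal C_I)^* .\tag{4.4}$$

Let $S$ be an admissible pair. By (2.3), the groves containing $S$ span a subcomplex $q^*\mathcal K_{I'}[-1]$ of $\mathcal K_I$. The transpose of its inclusion is the *residue map*
$$\rho_S:H^{i}(\hat Y_I,\mathcal G_I)\to H^{i-d}(\hat Y_{I'},\mathcal G_{I'}).\tag{4.5}$$
It retains the components $\omega_T$ with $S\in T$ and integrates them along the fibres $\mathbb P^d$ of $q$. Under (4.4), it is dual to the inclusion $\mathcal C_{I'}\subset\mathcal C_I$ of the partitions in which $S$ lies in one block.

**Example 4.6.** For $n=2$ and $M=\emptyset$, the sheaf $\mathcal G$ is an extension of $\mathfrak g_P^*\otimes\Omega_D$ by $\mathfrak g_P^{*\boxtimes2}\otimes\Omega_{\hat X^2}$. With $W=H^1(X,\mathfrak g_P)$, we get an exact sequence
$$H^2(X,\mathfrak g_P)^*\to W^*\otimes W^*\to H^{2d}(\hat X^2,\mathcal G)\to W^*\to0 .$$
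Its first arrow is dual to the bracket, in place of (3.2).

## 5. Iterated tangent spaces of moduli spaces

Put $B=B_I=k[\varepsilon_i:i\in I]/(\varepsilon_i^2)$ and $\varepsilon_J=\prod_{i\in J}\varepsilon_i$. Let $\mathbb T_I$ be the scheme of maps $p:\operatorname{Spec}B\to\mathcal M$ based at $P$. This is the fibre at $P$ of the $n$-fold iterated tangent bundle. Explicitly, let $\mathcal O=k[[y_a]]/(f_c)$ and write
$$f_c\Big(\sum_{J\ne\emptyset}y_{a,J}\,\varepsilon_J\Big)=\sum_Jf_{c,J}\,\varepsilon_J .$$
Then $\mathbb T_I=\operatorname{Spec}k[y_{a,J}]/(f_{c,J})$, with its possibly non-reduced structure.

Consider the scheme of tuples $(p,(v_j))$ with $p\in\mathbb T_I$ and $v_j\in p^*\mathcal E_j$. Let $F_I$ be the space of functions on it which are linear in each $v_j$ and have degree one under rescaling of each $\varepsilon_i$.

A contraction $\phi:I\to I'$ gives a map $F_I\to F_{I'}$. It is induced by the substitution
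$$\varepsilon_{i'}\mapsto\varepsilon_{\phi^{-1}(i')},\qquad v_j\mapsto\varepsilon_{\phi^{-1}(j)\setminus\{j\}}\,v_j .$$

We can now state the main result. There is no hypothesis on the characteristic or on the singularities of $\mathcal M$.

**Theorem 5.1.** *The groups $H^i(\hat Y_I,\mathcal G_I)$ vanish for $i>dn+\delta$, and there is a canonical isomorphism*
$$H^{dn+\delta}(\hat Y_I,\mathcal G_I)\simeq F_I .$$
*It commutes with bijections of $I$, and carries $\rho_S$ to the map induced by merging $S$.*

*Proof.* Filter $\mathcal C_I$ by the number $r$ of unmarked blocks. The cohomology of a graded piece is a sum of copies of
$$\big(H^\bullet(X,\mathfrak g_P)[1]\big)^{\otimes r}\otimes\bigotimes_jH^\bullet(X_j,V_j).\tag{5.2}$$
This vanishes in negative degrees. By (4.4), the first assertion follows. It remains to identify $F_I^*$ with $\mathbb H^0(Y_I,\mathcal C_I)$.

*Step 1. Test algebras.* We grade by $\mathbb Z^I$ and identify a subset $J\subset I$ with its characteristic vector. A *test algebra* is a finite dimensional commutative graded algebra $A=\bigoplus_{J\subset I}A_J$ with $A_\emptyset=k$. In particular $A_JA_{J'}=0$ when $J$ meets $J'$. For graded spaces $H$ and $Q$, put
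$$H\langle Q\rangle=\bigoplus_{J\subset I}H_J\otimes Q_J .$$

Let $R$ be the quotient of the coordinate ring of $\mathbb T_I$ by the components whose degree is not a subset of $I$. The rule $y_a\mapsto\sum_Jy_{a,J}$ identifies graded homomorphisms $R\to A$ with local homomorphisms $\mathcal O\to A$. Thus $R$ is the universal test algebra carrying a deformation of $P$.

*Step 2. A Čech model.* Choose a finite ordered affine cover $\{U_\alpha\}$ of $X$. We require that each $U_\alpha$ contain the points $x_j$, and that any $n+m$ points of $X$ lie in one $U_\alpha$. Such a cover exists because $X$ is projective. For an intersection $U$ of members of the cover, put
$$\mathfrak n(U)=\mathfrak g_P(U)\otimes B_+,\qquad \mathbb E(U)=\bigotimes_j\big(\Gamma(U\cap X_j,V_j)\otimes B\big),$$
where $B_+$ is the maximal ideal of $B$. Then $\mathbb E(U)$ is a graded module over the graded Lie algebra $\mathfrak n(U)$.

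The sections of $\mathcal C_I$ over $U^I\times\prod(U\cap X_j)$ form the component of degree $I$ of the Chevalley complex $C_\bullet(\mathfrak n(U),\mathbb E(U))$. Let $\mathcal U(U)$ be the enveloping algebra of $\mathfrak n(U)$. Antisymmetrization is a natural quasi-isomorphism from the Chevalley complex to the normalized bar complex of $\mathcal U(U)$ with the same coefficients [CE, XIII.7].

Let $K(\mathbb E)$ be the total Čech complex of these bar complexes. A cochain $f$ of degree $i$ assigns to each $\sigma=(\alpha_0<\dots<\alpha_l)$ a bar chain of length $l-i$ over $U_\sigma$. The differential is $f\mapsto\partial f-(-1)^if\partial$. The products $U_\alpha^I\times\prod(U_\alpha\cap X_j)$ cover $Y_I$, so
$$H^i(K(\mathbb E)_I)=\mathbb H^i(Y_I,\mathcal C_I).$$

Write $K$ for the same complex with trivial coefficients. Its component $K_J$ computes the cohomology of the complex $\mathcal C_J$ on $X^J$, formed without marked labels.

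Deconcatenation of bar chains corresponds to the projections $\mathcal C_{J'\sqcup J''}\to\mathcal C_{J'}\boxtimes\mathcal C_{J''}$ onto the partitions that refine $\{J',J''\}$. By (5.2) and the Künneth formula, these make $\bigoplus_JH^0(K_J)$ a cocommutative coalgebra. Its dual $R'$ is a test algebra. Graded homomorphisms $R'\to A$ correspond to group-like elements of $H^0(K)\langle A\rangle$.

For $J\ne\emptyset$, let $\bar K_J$ be the quotient of $K_J$ by the one-block subcomplex, which is the Čech complex of $\mathfrak n_J[1]=\mathfrak g_P[1]$. There is an exact sequence
$$0\to H^1(X,\mathfrak g_P)\to H^0(K_J)\to H^0(\bar K_J)\to H^2(X,\mathfrak g_P).\tag{5.3}$$
We claim that the reduced coproduct is injective:
$$H^0(\bar K_J)\hookrightarrow\bigoplus_{\substack{J=J'\sqcup J''\\ J',J''\ne\emptyset}}H^0(K_{J'})\otimes H^0(K_{J''}).\tag{5.4}$$
Indeed, every partition with at least two blocks refines some $\{J',J''\}$. So the reduced coproduct is split injective on the graded pieces of the filtration by the number of blocks. These pieces have no cohomology in negative degrees, and (5.4) follows by induction on the filtration.

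*Step 3. The Kodaira–Spencer class.* Let $\Gamma_A(U)$ be the group of automorphisms of the trivial deformation of $P|_U$ over $A$ that reduce to the identity. For $J\ne\emptyset$ we have $A_J^2=0$, so each $\xi\in\mathfrak g_P(U)\otimes A_J$ defines an element $\exp\xi\in\Gamma_A(U)$.

These elements are additive in $\xi$ for fixed $J$. The group commutator of $\exp\xi$ and $\exp\eta$ is $\exp[\xi,\eta]$, by the definition of the bracket through two sets of dual numbers. Order the subsets $J$ compatibly with cardinality. Since $G$ is smooth, every element of $\Gamma_A(U)$ is uniquely an ordered product $\prod_J\exp\xi_J$. The relations above bring any word to this form, so they give a presentation of $\Gamma_A(U)$.

The elements $1+\xi$ of the algebra $\mathcal U(U)\langle A\rangle$ satisfy the same relations. We obtain a homomorphism
$$\Gamma_A(U)\to\mathcal U(U)\langle A\rangle^\times,\qquad \exp\xi\mapsto1+\xi ,$$
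which is compatible with the actions on associated bundles.

For a Čech $1$-cochain $g=(g_{\alpha\beta})$ with values in $\Gamma_A$, define $\kappa(g)\in K^0\langle A\rangle$ by
$$\kappa(g)(\alpha_0,\dots,\alpha_l)=[\,g_{\alpha_0\alpha_1}|\dots|g_{\alpha_{l-1}\alpha_l}\,].\tag{5.5}$$
Deconcatenation sends $\kappa(g)$ to $\kappa(g)\cup\kappa(g)$. If $g$ is a cocycle, the faces of the bar chain (5.5) are the values of $\kappa(g)$ on the faces of the simplex, so $\kappa(g)$ is a cocycle too.

A deformation of $P$ over $A$ is trivial on affine open sets, so it is given by a cocycle $g$. The group-like class of $\kappa(g)$ depends neither on the cover nor on the trivializations: apply (5.5) to the disjoint union of two such choices, and restrict to each.

*Step 4. The map $\kappa$ is a bijection from deformations over $A$ to group-like classes.* We use induction on $\dim A$, the case $A=k$ being trivial. Choose $J$ maximal with $A_J\ne0$. Then $A_J$ is an ideal killed by the maximal ideal of $A$.

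Let $\gamma$ be a group-like class over $A$. By induction, its reduction modulo $A_J$ is $\kappa(\bar g)$ for a unique deformation $\bar g$. Lift $\bar g$ to a cochain $g$ over $A$. Then
$$g_{\alpha\beta}\,g_{\beta\nu}=g_{\alpha\nu}\exp z_{\alpha\beta\nu},$$
where $z$ is the obstruction cocycle, with values in $\mathfrak g_P\otimes A_J$.

The differential of $\kappa(g)$ is $-[z]$. On $2$-simplices this is immediate from (5.5). On larger simplices, each error term contains $z$ together with another entry from the maximal ideal, so it vanishes. Hence $\kappa(g)_J$ defines a class in $H^0(\bar K_J)\otimes A_J$, and its image under the last arrow of (5.3) is, up to sign, the class of $z$.

The reduced coproducts of this class and of $\gamma_J$ agree, because both are the same sum of products of lower components. By (5.4), the class is the image of $\gamma_J$. By (5.3), $z$ is a coboundary. We may therefore take $g$ to be a cocycle, and then $\gamma-\kappa(g)$ lies in $H^1(X,\mathfrak g_P)\otimes A_J$.

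Every lift of $\bar g$ has the form $g\exp c$, where $c$ is a $1$-cocycle with values in $\mathfrak g_P\otimes A_J$. Its isomorphism class depends only on the class of $c$, and (5.5) gives $\kappa(g\exp c)=\kappa(g)+[c]$. By the injectivity in (5.3), exactly one lift has class $\gamma$.

This completes the induction. By Yoneda's lemma, $\kappa$ induces an isomorphism of algebras $R'\simeq R$. That is the required isomorphism when $M=\emptyset$.

*Step 5. Coefficients.* Let $g$ be the universal cocycle over $R$, and let $Q$ be the graded $R$-module with $Q_J=(R_{I\setminus J})^*$. For a graded subquotient $\mathbb E'$ of the presheaf of modules $\mathbb E$, put
$$\operatorname{Sec}(\mathbb E')=\{(v_\alpha):\ v_\alpha\in\mathbb E'(U_\alpha)\langle Q\rangle,\ \ v_\alpha=g_{\alpha\beta}v_\beta\}.$$
For such a family, the formula
$$(\alpha_0,\dots,\alpha_l)\mapsto[\,g_{\alpha_0\alpha_1}|\dots|g_{\alpha_{l-1}\alpha_l}\,]\,v_{\alpha_l}$$
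defines a cocycle in $K(\mathbb E')\langle Q\rangle$. Since $Q_I=k$, its component of degree $I$ gives a natural map
$$\operatorname{Sec}(\mathbb E')\to H^0(K(\mathbb E')_I).\tag{5.6}$$
It is independent of choices, as in Step 3.

We have $\operatorname{Sec}(\mathbb E)=F_I^*$. Indeed, twisting $V_j\otimes B\otimes R$ by $g$ gives the deformation of $V_j$ along the universal map $p$. Let $\mathbf E$ be the tensor product over $R$ of the modules of sections of these deformations; it is a free $R$-module. The Künneth formula identifies $\operatorname{Sec}(\mathbb E)$ with the graded $R$-linear maps $\mathbf E^*\to Q$. By the definition of $Q$, these form the dual of $(\mathbf E^*)_I=F_I$.

Filter $\mathbb E$ by total degree. The successive quotients are sums of copies of the presheaf
$$\mathbb V(U)=\bigotimes_j\Gamma(U\cap X_j,V_j),$$
each placed in one degree and carrying the trivial action. A degree which is not a subset of $I$ contributes to neither side of (5.6). For $\mathbb V$ in degree $J\subset I$, the map (5.6) is the identity of $H^0(\mathbb V)$ tensored with the isomorphism $(R_{I\setminus J})^*\simeq H^0(K_{I\setminus J})$ of Step 4.

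The source of (5.6) is exact on the steps of the filtration, because $H^1(\mathbb V)=0$. The target is left exact, by (5.2). Induction on the filtration shows that (5.6) is bijective for $\mathbb E$.

Finally, a contraction $I\to I'$ induces a morphism $(\mathfrak n_{I'},\mathbb E_{I'})\to(\mathfrak n_I,\mathbb E_I)$. It carries the universal cocycle and sections for $I'$ to the pull-backs of those for $I$. Thus (5.5) and (5.6) commute with contractions. On Chevalley complexes this morphism is the inclusion $\mathcal C_{I'}\subset\mathcal C_I$, so the last assertion follows from the description of (4.5). $\square$

Write $\hat Y_n$, $\mathcal G_n$, $F_n$ when $I=\{1,\dots,n\}$. A *Green–Griffiths jet differential of weight $n$* at $P$ is a function of weight $n$ on the scheme of based maps $\operatorname{Spec}k[t]/(t^{n+1})\to\mathcal M$.

**Corollary 5.7.** *If $\operatorname{char}k=0$ and $M=\emptyset$, then $H^{dn}(\hat Y_n,\mathcal G_n)^{\Sigma_n}$ is canonically the space of Green–Griffiths jet differentials of weight $n$ at $P$.*

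*Proof.* Let $y_{a,i}$ and $f_{c,i}$ be the coordinates and equations of the jet scheme. The substitution $t=\sum\varepsilon_i$ sends $y_{a,J}$ to $(\#J)!\,y_{a,\#J}$ and $f_{c,J}$ to $(\#J)!\,f_{c,\#J}$. It identifies the $\Sigma_n$-coinvariants of the multilinear polynomials with the polynomials of weight $n$. It also maps the multilinear part of the ideal onto the weight $n$ part of the ideal. Since coinvariants and invariants agree in characteristic zero, Theorem 5.1 applies. $\square$

## 6. Jets on moduli spaces of $G$-bundles

**Definition 6.1.** Let $H^\spadesuit_n$ be the space of sequences
$$(\omega_0,\dots,\omega_n),\qquad \omega_r\in H^{dr+\delta}(\hat Y_r,\mathcal G_r)^{\Sigma_r},$$
such that $\rho_S\,\omega_r=\omega_{r-1}$ for every admissible pair $S$.

The class $\omega_n$ determines all the others, except for the constant $\omega_0$ when $M=\emptyset$. Equivalently, $H^\spadesuit_n$ is the limit of the spaces $F_I$ over the category $\mathcal S_n$ of sets with at most $n$ elements and their contractions.

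A section $s$ of $\mathcal E^*$ defines an element $\partial_rs\in F_r$, namely the coefficient of $\varepsilon_1\cdots\varepsilon_r$ in $(p^*s)(v_1,\dots,v_m)$. These elements are compatible with contractions, so we get a map
$$\partial:\mathfrak J^n\to H^\spadesuit_n .$$

Let $\mathfrak J^{n,PD}$ be the space of divided power jets. This is $\mathcal E^*$ tensored with the divided power envelope of $(\mathcal O,\mathfrak m)$, modulo the $(n+1)$-st divided power of its ideal [BO, §3]. The ideal $(\varepsilon_i)$ of $\mathbb Z[\varepsilon_i]/(\varepsilon_i^2)$ has divided powers, and it keeps them after any extension of scalars. Hence $\partial$ extends canonically to $\mathfrak J^{n,PD}$.

**Theorem 6.2.** *If $P$ is a smooth point, then $\partial:\mathfrak J^{n,PD}\to H^\spadesuit_n$ is an isomorphism. In particular $\mathfrak J^n\simeq H^\spadesuit_n$ when $\operatorname{char}k$ is zero or exceeds $n$.*

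*Proof.* Choose coordinates $y_a$ on $\mathcal M$ and trivializations of the $\mathcal E_j$. Put $W=H^1(X,\mathfrak g_P)$, and let $\mathcal E_P$ be the fibre of $\mathcal E$ at $P$. There are no equations $f_c$, so a multilinear monomial is indexed by a partition:
$$F_I=\bigoplus_\lambda(W^*)^{\otimes\{\text{unmarked blocks of }\lambda\}}\otimes\mathcal E_P^* .$$
Merging $S$ kills the summand $\lambda$ unless $S$ lies in a block of $\lambda$. In that case it maps the summand identically onto the summand $\lambda/S$.

Given a compatible sequence, let $t_r\in((W^*)^{\otimes r})^{\Sigma_r}\otimes\mathcal E_P^*$ be the component of $\omega_r$ at the discrete partition. The component at any partition with $r$ unmarked blocks must then be $t_r$. Conversely, any choice of $t_0,\dots,t_n$ defines a compatible sequence by this rule. Therefore
$$H^\spadesuit_n\simeq\bigoplus_{r\le n}\big((W^*)^{\otimes r}\big)^{\Sigma_r}\otimes\mathcal E_P^* .$$
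For $u\in\mathcal E_P^*$, the map $\partial$ sends the divided monomial $y^{[\nu]}u$ to the sum of the distinct permutations of the tensor $\bigotimes_ay_a^{\otimes\nu_a}$, times $u$. So it takes a basis to a basis. $\square$

For a curve and $M=\emptyset$, this is a form of the theorem of [BG] and [Gr].

The smoothness hypothesis is essential to this argument. For the ring $\mathbb C[[x,y]]/(x^2+y^3)$, the element $xy^3$ is nonzero modulo $\mathfrak m^5$, but it is killed by $\partial_r$ for $r\le4$. This is the phenomenon of jet closure studied in [dFEI]. At singular points we therefore take the limit before passing to cohomology.

Fix one cover as in §5. Let $N_I$ be the linear dual of the Čech complex of $\mathcal C_I$. By (4.4), $N_I$ is a model for $R\Gamma(\hat Y_I,\mathcal G_I)[d\,\#I+\delta]$. The $N_I$ form a diagram of complexes on $\mathcal S_n$, which induces the residue maps on cohomology.

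**Theorem 6.3.** *Let $\operatorname{char}k=0$, with no smoothness assumption on $\mathcal M$. Then*
$$\mathfrak J^n\simeq H^0\big(\lim{}_{\mathcal S_n}N_I\big).$$
*The limit agrees with the derived limit. Thus $\mathfrak J^n$ is the degree zero part of the abutment of a spectral sequence*
$$E_2^{p,-i}=\lim{}^p_{\mathcal S_n}\,H^{d\,\#I+\delta-i}(\hat Y_I,\mathcal G_I),\qquad E_2^{0,0}=H^\spadesuit_n .$$

*Proof.* Filter the Čech complex of $\mathcal C_I$ by the number $r$ of unmarked blocks. As a contravariant functor of $I$, the $r$-th graded piece is
$$\big(k[\operatorname{Mor}(I,\{1,\dots,r\})]\otimes\check C_r\big)_{\Sigma_r},$$
where $\check C_r$ is the Čech complex of $(\mathfrak g_P[1])^{\otimes r}\otimes\mathbb V$. A representable functor is projective and has colimit $k$. In characteristic zero, taking $\Sigma_r$-coinvariants preserves projectivity.

It follows that the colimit of the Čech complexes is their derived colimit. Setting all $\varepsilon_i=1$ identifies it with the Čech complex $\check C$ of the truncated Chevalley complexes $C_{\le n}(\mathfrak g_P(U),\mathbb V(U))$. Dually, $\lim N_I=\check C^*$ is the derived limit, which gives the spectral sequence.

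It remains to identify $H^0(\check C^*)$ with $\mathfrak J^n$. This is the theorem of [R], [HS], [Hi], with coefficients, and we recall the argument. Apply the Thom–Sullivan functor to the Čech cosimplicial dg Lie algebra of $\mathfrak g_P\ltimes\bigoplus V_j[-1]$. We obtain a dg Lie algebra $\tilde L=L\ltimes\bigoplus L_j[-1]$. By the Künneth formula, the natural map $C_{\le n}(L,\bigotimes L_j)\to\check C$ is a quasi-isomorphism.

The descent theorem of [Hi, §4] says that the Deligne groupoid commutes with this totalization, for nilpotent dg Lie algebras in non-negative degrees and a finite cover. Hence $\tilde L$ governs deformations of $P$ together with infinitesimal sections of the $V_j$. This functor is pro-represented by the completion $\tilde{\mathcal O}$ of $\operatorname{Sym}_{\mathcal O}\big(\bigoplus\mathcal E_j^*\big)$ at its closed point.

Choose a minimal $L_\infty$-model of $\tilde L$ that respects the degrees in the $V_j$. It lies in degrees $\ge1$. So $H^0$ of its Chevalley cochains, truncated above order $n+m$, is the truncated polynomial ring on $H^1(\tilde L)$ modulo the Maurer–Cartan equations. This is $\tilde{\mathcal O}/\tilde{\mathfrak m}^{n+m+1}$. Its part of degree one in each $V_j$ is $\mathcal E^*/\mathfrak m^{n+1}\mathcal E^*$, and the corresponding part of the cochain complex is quasi-isomorphic to $\check C^*$. $\square$

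## 7. Determinant bundles

Assume that $\operatorname{char}k=0$. Let $E$ be a $G$-module and $\mathcal F$ a vector bundle on $X$ such that $E_P\otimes\mathcal F$ has no higher cohomology. Let $\mathfrak{Det}$ be the line bundle on $\mathcal M$ given by the determinant of its cohomology, and put $m=h^0(X,E_P\otimes\mathcal F)$.

Take $m$ marked labels, all with $X_j=X$ and $V_j=E_P\otimes\mathcal F$. Then $\delta=m(d+1)$, and $\hat Y_n$ is the full Fulton–MacPherson space of $n+m$ points. The group $\Sigma_m$ permutes the marked labels.

**Corollary 7.1.** *For every $n$ and every $d$, the space of $n$-jets of $\mathfrak{Det}^*$ at $P$ is the part of $H^0(\lim_{\mathcal S_n}N_I)$ on which $\Sigma_m$ acts by the sign character. At a smooth point, it is the corresponding part of $H^\spadesuit_n$.*

*Proof.* All the $\mathcal E_j$ are the same bundle, of rank $m$, and $\mathfrak{Det}$ is its top exterior power. So $\mathfrak{Det}^*$ is the direct summand of $\mathcal E^*$ formed by the alternating forms. The isomorphisms of Theorems 6.2 and 6.3 are $\Sigma_m$-equivariant. $\square$

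At a smooth point, the space of linear maps from these jets to the fibre $\mathfrak{Det}^*_P$ is the fibre of the sheaf of differential operators of order $\le n$ on $\mathfrak{Det}^*$.

Suppose that $X$ is a curve and $G$ is connected and semisimple. Take $\mathcal F=\mathcal O_X(D)$ for a reduced divisor $D$ of large degree. Since $G$ has no nontrivial characters, $\mathfrak{Det}$ is then the determinant bundle of [G, §9], up to a constant line. Theorem 9.14 of [G] describes the operators of order two on that bundle, using only two points of $X$. Corollary 7.1 treats the dual bundle to all orders and over a base of any dimension, at the cost of $m$ auxiliary points.
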